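\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape (\roman{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Oo}[1]{\mathbf{O}^{2'}(#1)}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
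\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\begin{document}

\title{Odd Multiplicities in Permutation Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Navarro proved that if a finite group has no non-trivial
quotient of odd order, then each of its transitive permutation characters of
degree greater than one contains a non-trivial real-valued irreducible
character with odd multiplicity. We give a simpler proof. The reduction to
simple groups takes a few lines, and one Deligne--Lusztig character handles
the groups of Lie type in characteristic $2$. The proof still uses the
Classification of Finite Simple Groups.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of W. Burnside, the only real-valued irreducible
character of a group of odd order is the trivial one. R. Guralnick and
G. Navarro extended this to permutation characters in \cite{GN}. Their main
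result, \cite[Theorem B]{GN}, concerns the parity of the multiplicities.
Below, $\Oo G$ is the subgroup generated by the Sylow $2$-subgroups of $G$.

\begin{thmA}
Suppose that $G$ is a finite group with $\Oo G=G$, and that $H<G$. Then some
non-trivial real-valued $\chi\in\Irr(G)$ occurs in $(1_H)^G$ with odd
multiplicity.
\end{thmA}

The purpose of this note is to give a simpler proof of Theorem A. The more
general \cite[Theorem 4.3]{GN} then follows at once.

\begin{corB}
The conclusion of Theorem A holds whenever $H$ is a proper subgroup of a
finite group $G$ such that $G=H\Oo G$.
\end{corB}

The proof in \cite{GN}, which is the only one known to us, starts from the
fact that in a counterexample $H$ has odd index and meets every real class.
It then classifies the primitive groups in which all real elements of the
socle have fixed points. There are such groups, built from $M_{22}$, $M_{23}$
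and $\PSL_n(q)$ with $n$ odd. Consequently one has to study the non-maximal
subgroups, the automorphisms and the product actions of these simple groups,
and to lift characters by Clifford theory. The tools include computer
calculations, a vanishing theorem in cohomology, and classifications of the
subgroups that contain long root elements, that contain regular unipotent
elements, or whose order involves every prime dividing $|G|$.

\medskip

Our idea is to work throughout with the identity
\begin{equation}\label{eq}
(1_H)^G=1_G+\Psi+\overline\Psi
\end{equation}
satisfied by a counterexample, rather than only with its consequence for real
classes. This has two advantages. First, \eqref{eq} can be restricted to a
transitive normal subgroup. That reduces Theorem A directly to simple groups,
with no almost simple groups, product actions or Clifford theory. Second,
\eqref{eq} can be paired with any real-valued generalized character. A single
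Deligne--Lusztig character then settles the groups of Lie type in
characteristic $2$, and is also the key to $\PSL_n(q)$ with $nq$ odd. The
natural permutation characters play the same role for the Mathieu groups.

\medskip

We do not remove the Classification of Finite Simple Groups. For the sporadic
groups and the groups of Lie type in odd characteristic, we use the published
lists of maximal subgroups of odd index \cite{As,Ka,LS}, in place of the tools
mentioned above. No computer calculation is needed. We do not reprove Theorems
C and D of \cite{GN}.

Several ingredients are taken from \cite{GN}, and are proved again here. They
are the parity of the number of fixed points of a real element, Lemma
\ref{real}(ii), and the treatment of an abelian minimal normal subgroup. Many
of the real elements that we use in alternating and classical groups also
appear in \cite[Section 2]{GN}.

\section{Parity and Real Elements}

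We use the notation of \cite{Is}. Let us call a subgroup $H$ of a finite group
$G$ {\sl balanced} if \eqref{eq} holds, where $\Psi$ is a character of $G$ or
zero. Since $(1_H)^G$ is real-valued and contains $1_G$ once, this happens
exactly when all its non-trivial real-valued irreducible constituents have
even multiplicity. So Theorem A says that if $\Oo G=G$, then no proper
subgroup is balanced. Being balanced is preserved by automorphisms, and by
taking preimages under surjective homomorphisms.

\begin{lem}\label{parity}
Let $H$ be balanced in $G$.
\begin{enumerate}
\item If $\rho$ is a real-valued generalized character of $G$, then
$[\rho_H,1_H]\equiv[\rho,1_G] \pmod 2$. In particular, $H$ has an odd number
of orbits on every transitive $G$-set.
\item If $x\in G$ is real and $E$ is a Sylow $2$-subgroup of
$\norm G{\langle x\rangle}$, then $H$ contains a conjugate of
$\langle x\rangle E$. In particular, $H$ meets every real class and $[G:H]$ is
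odd.
\item If $N$ is normal in $G$, then $HN/N$ is balanced in $G/N$. If moreover
$HN=G$, then $H\cap N$ is balanced in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi=(1_H)^G$. In (i), we have
$[\rho_H,1_H]=[\rho,\pi]=[\rho,1_G]+2[\rho,\Psi]$. In (ii), $\Psi(x)$ is real,
so $\pi(x)=1+2\Psi(x)$. As $\Psi(x)$ is an algebraic integer, $x$ fixes an odd
number of cosets of $H$. The $2$-group $E$ permutes these cosets, and so fixes
one of them. For the last assertion of (ii), take $x=1$. In (iii),
$(1_{HN})^G$ is obtained from $\pi$ by deleting the constituents whose kernel
does not contain $N$, and if $HN=G$ then $\pi_N=(1_{H\cap N})^N$.
\end{proof}

In the next two lemmas, $\bG$ is a simply connected simple algebraic group and
$F$ is a Steinberg endomorphism of $\bG$.

\begin{lem}\label{parabolic}
Let $P$ be a proper parabolic subgroup of $G=\bG^F$, with unipotent radical
$Q$. If $Q\le H\le P$, then $H$ is not balanced in $G$.
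\end{lem}

\begin{proof}
Let $\bT$ be an $F$-stable maximal torus that lies in no proper $F$-stable
parabolic subgroup, for instance a (twisted) Coxeter torus. The
Deligne--Lusztig generalized character $\rho=R_\bT^\bG(1)$ is integer-valued,
and $[\rho,1_G]=1$ (see \cite{DL1}). Let $L$ be a Levi complement of $P$. By
the Mackey formula for a torus and a Levi subgroup (\cite[Theorem 7]{DL2}; see
also \cite[Section 3.3]{GM}), the Harish-Chandra restriction of $\rho$ to $L$
is a sum of terms indexed by $G$-conjugates of $\bT$ lying in the
corresponding Levi subgroup of $\bG$. There are no such conjugates. Hence
$\sum_{u\in Q}\rho(gu)=0$ for all $g\in P$. Since $H$ is a union of cosets
$gQ$, we get $[\rho_H,1_H]=0$. Now apply Lemma \ref{parity}(i).
\end{proof}

We also need some standard supplies of real elements.

\begin{lem}\label{real}
Let $q$ be odd. The following elements are real in the indicated groups.
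\begin{enumerate}
\item The semisimple elements of $\bG^F$, if $\bG$ has type $A_1$, $B_m$,
$C_m$, $D_{2k}$, $G_2$, $F_4$, $E_7$ or $E_8$.
\item The unipotent elements of $\SL_n(q)$ or $\SU_n(q)$ with a Jordan block
of odd size.
\item The elements $g\in\Omega(V)$, where $V=(J\otimes W)\perp V'$ is an
orthogonal space over $\FF_q$ with $\dim J$ odd and $\dim W=2$, such that $g$
acts on $J\otimes W$ as $g_1\otimes 1$ for some $g_1$. This includes the
elements acting trivially on a nondegenerate plane.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the Weyl group contains $-1$, so a semisimple element is conjugate to
its inverse in $\bG$. Its centralizer is connected, and the Lang--Steinberg
theorem applies.

In (ii), the element is inverted by a $2$-element $t$ of $\GL_n(q)$ or
$\GU_n(q)$. Since the block has odd size, we can multiply $t$ by a scalar on
that block to make its determinant $1$. (In the unitary case, take the blocks
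to be mutually orthogonal.)

In (iii), $g$ is real in $\mathrm O(V)$, being a product of two involutions
\cite{Wo}. For nonsingular $w\in W$, it commutes with the involution whose
$-1$-eigenspace is $J\otimes w$. These involutions have determinant $-1$, and
both spinor norms occur as $w$ varies. Thus the centralizer of $g$ covers
$\mathrm O(V)/\Omega(V)$.
\end{proof}

\section{Simple Groups}

In this section we prove Theorem A for simple groups.

\begin{thm}\label{simple}
A finite nonabelian simple group has no proper balanced subgroup.
\end{thm}

We take the families in turn. In each of the following propositions, $H$ is a
balanced subgroup of the simple group $G$.

\begin{pro}\label{even}
If $G=\bG^F/\mathbf Z(\bG^F)$, with $\bG$ in characteristic $2$, then $H=G$.
\end{pro}

\begin{proof}
Pass to $\bG^F$. By Lemma \ref{parity}(ii), $H$ contains a Sylow $2$-subgroup
$U$. By a lemma of Tits \cite[(1.6)]{Se}, a proper subgroup containing $U$
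lies in a proper parabolic subgroup. The unipotent radical of the latter is
contained in $U$, so Lemma \ref{parabolic} applies.
\end{proof}

\begin{pro}\label{alt}
If $G=\Alt_n$ with $n\ge5$, then $H=G$.
\end{pro}

\begin{proof}
Elements of $G$ that commute with a transposition are real in $G$, and so are
$5$-cycles. Hence $H$ contains elements of all these cycle types. Also, $H$
has an odd number of orbits on $\{1,\dots,n\}$. If $n$ is even, the type
$(n-2,2)$ shows that $H$ is transitive. If $n$ is odd, the same follows from
the two distinct types $(n-2,1,1)$ and $(n-4,2,2)$.

Suppose that $H$ has blocks of size $a$, with $1<a<n$. The support of a cycle
in $H$ either lies in a block or is a union of blocks. A $5$-cycle therefore
gives $a\ge5$. But $H$ contains a cycle of length $n-2$ or $n-3$, which then
forces $a$ to divide $2$ or $3$. So $H$ is primitive. As it contains a
$3$-cycle, $H=G$ by Jordan's theorem.
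\end{proof}

\begin{pro}\label{spor}
If $G$ is a sporadic group or ${}^2F_4(2)'$, then $H=G$.
\end{pro}

\begin{proof}
Define $r$ by the following table.
$$
\begin{array}{c|l@{\qquad}c|l}
r & G & r & G\\ \hline
5 & M_{12} & 19 & J_1,\ O'N,\ Th,\ B,\ M\\
7 & J_2 & 23 & M_{23}\\
11 & M_{11},\ M_{22},\ M_{24},\ HN & 25 & HS,\ McL,\ Co_2,\ Co_3\\
13 & Suz,\ Co_1,\ Fi_{22},\ {}^2F_4(2)' & 29 & Ru,\ J_4,\ Fi_{24}'\\
17 & J_3,\ He,\ Fi_{23} & 67 & Ly
\end{array}
$$
No maximal subgroup of odd index in $G$ has order divisible by $r$ (see
\cite{As,At}). So it is enough to show that $r$ divides $|H|$. If $r=25$, then
$G$ has at least two rational classes of elements of order $5$ \cite{At}.
These meet $H$, so a Sylow $5$-subgroup of $H$ has order at least $25$. In the
other cases, except for $M_{11}$, $M_{22}$ and $M_{23}$, the elements of order
$r$ are real \cite{At}, and we are done.

For these three groups, it suffices to show that $H$ is transitive in the
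natural action. A Sylow $2$-subgroup has orbits of lengths $(1,2,8)$,
$(2,4,16)$ and $(1,2,4,16)$, respectively. So if $H$ is intransitive, it has
exactly three orbits, by Lemma \ref{parity}. In $M_{11}$ and $M_{22}$ their
lengths are powers of $2$. This is impossible, because the elements of order
$5$ are real and fix at most two points.

In $M_{23}$, let $R$ be a subgroup of order $3$ or $5$. Its elements are real,
and it fixes five or three points, respectively. It is a Sylow subgroup of the
stabilizer of four, respectively three, points. Since $G$ is $4$-transitive, a
Frattini argument shows that $\norm GR$ induces the full symmetric group on
the fixed points of $R$. Hence a Sylow $2$-subgroup $E$ of $\norm GR$ has two
orbits on them. By Lemma \ref{parity}(ii), we may assume that $RE\le H$. Then
some orbit of $H$ contains no fixed point of $R$, and so has length divisible
by $|R|$. However, two orbits of $H$ have $2$-power length, and the third has
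length $3$, $5$, $6$, $17$, $18$ or $20$. None of these is divisible by $15$.
\end{proof}

In odd characteristic we use the following weak form of the theorem of
Liebeck and Saxl \cite{LS} and Kantor \cite{Ka}. (See \cite{Ma} for the exact
list in the classical groups.) We regard $\Omega_5(q)$ as $\PSp_4(q)$, and we
regard $\PSL_4(q)$ and $\PSU_4(q)$ as $\POm_6^\pm(q)$. The subgroups
$2^4.\Alt_6$ and $\PSp_4(q).2$ of the last two groups then fall under (ii).

\begin{thm}\label{list}
Let $G$ be a simple group of Lie type over $\FF_q$, with $q$ odd, other than
$\PSL_2(q)$ and ${}^2G_2(3)'$. Let $M$ be a maximal subgroup of odd index. Up
to an automorphism of $G$, one of the following holds.
\begin{enumerate}
\item $G\ne{}^2G_2(q)$, and $M$ is a subfield subgroup over $\FF_{q_0}$, where
$q=q_0^c$ for an odd prime $c$.
\item $G$ is classical with natural module $V$, and $M$ is the stabilizer of a
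subspace, or of a decomposition $V=V_1\oplus\dots\oplus V_b$ into $b\ge2$
subspaces of equal dimension. The subspaces are nondegenerate unless $G$ is
linear.
\item $(G,M)$ is $(\PSU_3(5),M_{10})$, $(\PSp_4(q),2^4.\Alt_5)$,
$(\Omega_7(q),\Sp_6(2))$ or $(\POm_8^+(q),\Omega_8^+(2))$.
\item $G$ is exceptional, and there is a group $Y$ in the following table such
that every prime divisor of $|M|$ divides $|Y|$.
\end{enumerate}
$$
\begin{array}{l|l|l}
G & Y & d\\ \hline
{}^2G_2(q) & \PSL_2(q),\ {}^2G_2(q_0) \text{ with } q_0<q & 6\\
G_2(q) & \SL_3(q),\ \SU_3(q),\ G_2(2) & 3,\ 6\\
{}^3D_4(q) & G_2(q) & 12\\
F_4(q) & \Omega_9(q) & 12\\
E_6^\pm(q) & \Omega_{10}^\pm(q) & 12\\
E_7(q) & \Omega_{12}^+(q) & 12\\
E_8(q) & \Omega_{16}^+(q) & 30
\end{array}
$$
\end{thm}

The last column of the table is for use in the next proof.

\begin{pro}\label{odd}
Let $G$ be of Lie type over $\FF_q$, where $q=p^f$ is odd, and not one of
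$\PSL_2(5)$, $\PSL_2(7)$, $\PSp_4(3)$, ${}^2G_2(3)'$. Then $H=G$.
\end{pro}

\begin{proof}
Suppose not, and let $M$ be a maximal subgroup containing $H$. Then $M$ has
odd index and meets every real class. If $G=\PSL_2(q)$, then $M$ has elements
of both orders $(q\pm1)/2$. As $q\ge9$, this contradicts Dickson's list of
subgroups \cite[II.8.27]{Hu}. So Theorem \ref{list} applies.

For $d\ge3$, Zsigmondy's theorem gives a prime $r_d$ modulo which $p$ has
order $fd$. Then $q$ has order $d$ modulo $r_d$, and $r_d\equiv1\pmod d$. In
particular, one of $r_3$ and $r_6$ is greater than $7$.

\medskip
{\sl Case} (i). Let $\lambda$ generate $\FF_q^\times$. The element
$\mathrm{diag}(\lambda,\lambda^{-1})$ of a long root $\SL_2(q)$ is real. Its
eigenvalues on the Lie algebra have the form $\lambda^j$ with $|j|\le2$, and
include $\lambda^2$. On the Lie algebra, elements of $M$ have characteristic
polynomials over $\FF_{q_0}$. Thus $\lambda^{2q_0}=\lambda^j$ for some
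$|j|\le2$. This gives $q-1\le2q_0+2$, whereas $q\ge q_0^3$.

\medskip
{\sl Case} (iii). We use Lemma \ref{real}(i). The subgroup $\SL_2(5)$ of
$\PSU_3(5)$ has real elements of order $6$, and $M_{10}$ has no element of
this order. The group $\PSp_4(q)$ has real elements of odd order
$(q^2+1)/2>5$, and $2^4.\Alt_5$ has no such elements. In the other two cases
$G$ has real elements of orders $r_3$ and $r_6$, but no prime greater than $7$
divides $|M|$.

\medskip
{\sl Case} (iv). For each $d$ in the table, $G$ has a real element of order
$r_d$, by Lemma \ref{real}(i). (For $E_6^\pm(q)$, use its subgroup $F_4(q)$.)
By the order formulas, each $|Y|$ is prime to one of these $r_d$.

\medskip
{\sl Case} (ii). We replace $G$ by $\SL(V)$, $\SU(V)$, $\Sp(V)$ or
$\Omega(V)$, and $H$ and $M$ by their preimages. Put $n=\dim V$ and
$m=\lfloor n/2\rfloor$. If $G$ is symplectic, then a real element of order
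$r_n>n$ is irreducible, and could only permute the $V_i$ trivially. So it lies
in no conjugate of $M$, and we may assume that $G$ is not symplectic.

Suppose that a unipotent element permutes the $V_i$, and has an orbit of
length $\ell$ on them. The sum of that orbit is an induced module, so all
Jordan blocks on it have size divisible by $\ell$. Now a long root element is
real, by Lemma \ref{real}(ii) and (iii), and its blocks have size at most
$2<p$. So if it permutes the $V_i$, it fixes each of them. Therefore $M$ is
not the stabilizer of a decomposition into lines.

\medskip
Let $G$ be orthogonal, so that $n\ge6$. Let $d\in\{n-1,n-2\}$ be even. An
element $x\in\Omega_d^-(q)\le G$ of order $r_d$ is real, by Lemma
\ref{real}(i) or (iii). It is irreducible on a $d$-space, and $r_d>d>n/2$. So
it cannot permute the summands of a decomposition with $2\le\dim V_i\le n/2$.
It follows that $M$ stabilizes a nondegenerate subspace $W$ with
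$1\le\dim W\le n-d$. We exclude this with a second real element.

If $n$ is odd, then $W$ is a line, and $x$ shows that $W^\perp$ has minus
type. But an element of order $r_m$ in $\GL_m(q)$ is real in $G$ and fixes a
unique line, whose perpendicular space has plus type. If $4$ divides $n$, then
$G$ has an element of order $r_m$ or $r_n$ all of whose irreducible
constituents have dimension at least $m>2$. It is real by Lemma \ref{real}(i).
If $n=2m$ with $m$ odd, then $V$ is the tensor product of an $m$-space and a
plane of the same type as $V$. So Lemma \ref{real}(iii) gives a real unipotent
element with two Jordan blocks of size $m>2$. In these last two cases, the
element cannot preserve $W$ and $W^\perp$.

\medskip
Finally, let $G$ be linear or unitary. By Lemma \ref{real}(ii), $H$ contains a
unipotent element $u$ of Jordan type $(n-1,1)$, and also one of type $(n)$ if
$n$ is odd. Suppose that $M$ stabilizes a decomposition. Since $u$ has a block
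of size $1$, it fixes some $V_i$, and hence also the sum of the others. Both
have dimension at least $2$, which contradicts the Jordan type of $u$. So $M$
is the stabilizer of a subspace $W$.

If $G$ is unitary, then $V=W\perp W^\perp$. Our unipotent elements show that
$n$ is even and that $W$ or $W^\perp$ is a line. Then
$[G:M]=q^{n-1}(q^n-1)/(q+1)$ is even, a contradiction.

If $G$ is linear, then $H$ contains a conjugate $x$ of a real element of order
$q^m+1$ in $\Sp_{2m}(q)$. This element is irreducible on a $2m$-space, even
over $\FF_p$. Hence $n$ is odd, and after applying a graph automorphism we may
assume that $W$ is a line. The unipotent radical
$Q\cong\mathrm{Hom}(V/W,W)$ of $M$ is an irreducible
$\FF_p\langle x\rangle$-module, and $Q\not\le H$ by Lemma \ref{parabolic}. So
$H\cap Q=1$. Since $H$ contains a Sylow $2$-subgroup of $M$, it contains an
element $z$ acting as $1$ on $W$ and as $-1$ on $V/W$. As $zQ$ is a central
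involution of $M/Q$, we see that $z$ is a central involution of $H$. Then $H$
preserves the two eigenspaces of $z$. This is impossible, because $H$ contains
an element with a single Jordan block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
We have $\Sp_4(2)'\cong\Alt_6$ and $G_2(2)'\cong\PSU_3(3)$. The four groups
excluded in Proposition \ref{odd} are isomorphic to $\Alt_5$, $\PSL_3(2)$,
$\PSU_4(2)$ and $\PSL_2(8)$. So by the Classification, Propositions
\ref{even}, \ref{alt}, \ref{spor} and \ref{odd} cover all cases.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Let $H$ be a proper balanced subgroup of $G=\Oo G$, with $|G|$ as small as
possible. Then $|G|$ is even and $[G:H]$ is odd, so $H$ contains an involution
$t$. By Lemma \ref{parity}(iii) and minimality, $HN=G$ for every non-trivial
normal subgroup $N$. In particular, $H$ contains no such subgroup. Fix a
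minimal normal subgroup $N$.

If $|N|$ is even, then $\Oo N=N$, and $H\cap N$ is a proper balanced subgroup
of $N$ by Lemma \ref{parity}(iii). Hence $G=N$ is simple. It is nonabelian
because $1<H<G$, and this contradicts Theorem \ref{simple}.

If $|N|$ is odd, then $N$ is abelian by the Feit--Thompson theorem. Then
$\cent HN$ is normal in $HN=G$, and so it is trivial. Thus $H\cap N=1$, and
$[y,t]\ne1$ for some $y\in N$. The element $[y,t]\in N$ is inverted by $t$ and
has no conjugate in $H$. This contradicts Lemma \ref{parity}(ii).
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $K=\Oo G$, so that $\Oo K=K$. If $H$ were balanced in $G$, then $H\cap K$
would be a proper balanced subgroup of $K$, by Lemma \ref{parity}(iii). This
contradicts Theorem A.
\end{proof}

\end{document}
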